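\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Gr}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\mathbf g}
\newcommand{\Fol}{\textup{F\o l}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Hardy Inequalities for Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hardy inequality, with an absolute constant and without moment conditions, for every symmetric, irreducible random walk on every finitely generated group of at least cubic growth. The weight is the spectral profile of the walk, cut off at the weight of the generators and distributed over the group in an arbitrary order. No weight that can be rearranged in this way exceeds the spectral profile. For groups that are not virtually nilpotent, our constant at infinity is within a factor two of this upper bound. In particular, a Cayley graph satisfies the classical inverse-square Hardy inequality if and only if it is transient. The proof rests on a new scaling law: the spectral profile, the isoperimetric profile and the density of states of a group obey Euclidean bounds between any two scales. We also obtain a semiclassical Cwikel--Lieb--Rozenblum inequality for all these walks and a Gromov-type theorem for F\o lner functions.
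\end{abstract}

\maketitle

\section{Introduction}

A graph carries a non-trivial Hardy weight exactly when it is transient. This general fact says nothing about the size of the weight, and it is the size, namely the decay $|x|^{-2}$, that makes the Euclidean inequality useful. On $\Z^d$, $d\ge3$, weights of this order go back to Rozenblum and Solomyak \cite{RS09} and to Kapitanski and Laptev \cite{KL16}. The best constants have recently been found in low dimensions \cite{Alp26,Liz26} and asymptotically in high dimensions \cite{Gup26,HY26}.

On general graphs, optimal Hardy weights can be produced from the Green function \cite{KPP18}, see also \cite{HKP26b,DKP26}. To find out how large they are, one needs precise information on that function. Such information is available for lattices \cite{KPP18,KL23}, homogeneous trees \cite{BSV20} and fractional Laplacians \cite{HKP26a}. Our starting point is the work of Hake, Keller and Pogorzelski \cite{HKP26c}. They construct optimal weights for all symmetric random walks of finite variance on $\Z^d$, $d\ge2$, and determine their decay under higher moment conditions. This leads to the question of what the Hardy inequality of an arbitrary random walk is, when there are no moments, no Fourier transform and no asymptotics of the Green function.

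We answer this question, at the level of rearrangement invariant inequalities, for all finitely generated groups other than the finite extensions of $\{0\}$, $\Z$ and $\Z^2$. Let $\Lambda(n)$ be the infimum of the first Dirichlet eigenvalues of the sets with $n$ elements. If a decreasing sequence gives a Hardy weight in whichever order it is placed on the group, then it is bounded by $\Lambda$. We show that, up to a constant, this obvious obstruction is the only one. As a special case, every transient Cayley graph satisfies the inverse-square Hardy inequality, with one constant for all groups and all generating sets. This strengthens Varopoulos' theorem \cite{VSC92} that groups of at least cubic growth are transient.

The passage from eigenvalue bounds to Hardy and Sobolev inequalities by truncation is classical \cite{Maz11,BCLS95,Gri99}. It is free of loss when $n\Lambda(n)$ grows at least like a power between any two scales. This can be checked when the profile is known explicitly, for instance for finite range walks on nilpotent or polycyclic groups. In general, growth functions and profiles can be very irregular \cite{KP13,BZ21}, and regularity of $\Lambda$ is commonly imposed as a hypothesis, as in \cite{BPS12}. Our main contribution is to prove that the regularity needed here is automatic. For volume growth, results of this type are due to Breuillard, Green and Tao \cite{BGT12} and, in sharp form, to Tessera and Tointon \cite{TT24}. A related inverse theorem for convolution powers is due to Tao \cite{Tao17}. To the best of our knowledge, the scaling law for the profiles is new, and for general walks so is the Hardy inequality, even on $\Z^3$.

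The proof uses products of translates of a test function. If typical translates overlap little, then a product of two of them has a much smaller support. If they overlap much, then a sampling argument in the spirit of Croot and Sisask \cite{CS10} confines a product of many translates to a small ball of an invariant pseudometric. The size of that ball is controlled by \cite{BGT12}. Because of this last step, our unspecified constants are not effective.

\section{Main results}

We begin with the setting. For a finitely generated group $G$ with identity $e$, we let $\dim G=\infty$ if $G$ is not virtually nilpotent. Otherwise, $\dim G$ is the Hirsch length of $G$, i.e., the number of infinite factors in a subnormal series with finite or cyclic factors. Thus, $\dim\Z^d=d$, and $\dim G\le2$ holds exactly when $G$ is virtually $\{0\}$, $\Z$ or $\Z^2$. The condition $\dim G\ge3$ is equivalent to at least cubic growth, and also to transience of the Cayley graphs of $G$, see \cite{VSC92}.

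From now on, $G$ is infinite and finitely generated. A \emph{transition weight} is a summable function $\mu\colon G\to[0,\infty)$ with $\mu(s)=\mu(s^{-1})$ whose support generates $G$. We assume neither a normalization nor a moment condition. We fix a finite symmetric generating set $S\subseteq\supp\mu\setminus\{e\}$ and put
\[
\kappa=\min_{s\in S}\mu(s)>0 .
\]
The choice $\mu=1_S$, with $\kappa=1$, corresponds to the Cayley graph of $(G,S)$. We write $|x|$ for the word length with respect to $S$.

All functions are real-valued, $C_c(G)$ is the space of finitely supported functions, and $\|\cdot\|$ is the norm of $\ell^2(G)$. The translations are $R_sf(x)=f(xs)$ and $L_sf(x)=f(s^{-1}x)$. The \emph{Laplacian} and its quadratic form are
\[
\Delta f=\sum_{s\in G}\mu(s)(f-R_sf),\qquad
\Q(f)=\langle\Delta f,f\rangle=\frac12\sum_{s\in G}\mu(s)\|R_sf-f\|^2 .
\]
A function $w\ge0$ is a \emph{Hardy weight} if $\Q(\varphi)\ge\sum_G w\varphi^2$ for all $\varphi\in C_c(G)$. For real $n>0$, the \emph{spectral profile} is
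\[
\Lambda(n)=\inf\big\{\Q(f)\;\big|\;\|f\|=1,\ |\supp f|\le n\big\},
\]
where $\inf\emptyset=\infty$. Finally, $\varphi^*(1)\ge\varphi^*(2)\ge\dots$ are the values of $|\varphi|$ in decreasing order.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for every group $G$ with $\dim G\ge3$, every transition weight and all $\varphi\in C_c(G)$,
\begin{equation}\label{eq:main}
\Q(\varphi)\ge c\sum_{n=1}^\infty\min\{\Lambda(n),\kappa\}\,\varphi^*(n)^2 .
\end{equation}
Moreover, for every $\eps>0$ there is $c_\eps>0$, depending only on $\eps$, such that if $G$ is not virtually nilpotent, then
\begin{equation}\label{eq:half}
\Q(\varphi)\ge\Big(\frac12-\eps\Big)\sum_{n=1}^\infty\min\{\Lambda(n),c_\eps\kappa\}\,\varphi^*(n)^2 .
\end{equation}
Conversely, if a non-increasing sequence $W\ge0$ satisfies $\Q(\varphi)\ge\sum_nW(n)\varphi^*(n)^2$ for all $\varphi\in C_c(G)$, then $W\le\Lambda$.
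\end{theorem}

\begin{remark}
By the rearrangement inequality, \eqref{eq:main} says that $w(x_n)=c\min\{\Lambda(n),\kappa\}$ is a Hardy weight for every enumeration $x_1,x_2,\dots$ of $G$. The case of interest is that of amenable groups. There $\Lambda(n)\to0$, so the cut-off affects only finitely many terms. Since $\Lambda(n)\le\theta:=\sum_G\mu$ for $n\ge1$, the cut-off can always be removed at the price of replacing $c$ by $c\kappa/\theta$. Some dependence on $\kappa$ is necessary, as one sees on $\Z^3$ by letting the weight of one coordinate direction tend to zero.

For amenable groups, the factor $1/2$ in \eqref{eq:half} cannot be replaced by a number larger than $1$. We do not know its best value. For comparison, the corresponding constant in $\R^3$ is $1/(4\pi^2)$.
\end{remark}

\begin{remark}
Homogeneity is essential. Attach finite expanders $H_1,H_2,\dots$ to distinct vertices of a $3$-regular tree, each by a single edge. This gives a transient graph of bounded degree with $\Q(1_{H_j})=1$. The number $\Lambda(|H_j|/2)$ has a positive lower bound that does not depend on the sizes of $H_j,H_{j+1},\dots$. Hence, \eqref{eq:main} fails for every $c>0$ if these sizes grow fast enough.
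\end{remark}

We next specialize to Cayley graphs. Let $\Lambda_B(r)$ be the first Dirichlet eigenvalue of the ball $\{|x|\le r\}$. Let $\Gr$ be the Green function, i.e., the minimal positive solution of $\Delta\Gr=1_{\{e\}}$, and let $w_{\Gr}=\Delta\Gr^{1/2}/\Gr^{1/2}$ be the optimal Hardy weight of \cite{KPP18}.

\begin{corollary}\label{cor:cayley}
There is an absolute constant $c>0$ such that the following holds on every transient Cayley graph.
\begin{enumerate}
\item[(a)] For all $\varphi\in C_c(G)$,
\[
\frac12\sum_{x\in G}\sum_{s\in S}\big(\varphi(xs)-\varphi(x)\big)^2\ge c\sum_{x\in G}\frac{\varphi(x)^2}{(1+|x|)^2}.
\]
\item[(b)] The function $x\mapsto c|S|^{-1}\Lambda_B(2|x|)$ is a Hardy weight. Every Hardy weight $w$ that is a non-increasing function of $|x|$ satisfies $w(x)\le\Lambda_B(|x|)$.
\item[(c)] For $0<t\le\Gr(e)/2$ and $\Omega=\{\Gr>t\}$,
\[
\sum_{x\in\Omega}w_{\Gr}(x)\ge\frac{c}{|S|^2}\sum_{x\in\Omega}\frac1{(1+|x|)^2}.
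\]
\end{enumerate}
\end{corollary}

\begin{remark}
Recurrent graphs have no non-trivial Hardy weights, so (a) characterizes transience. Part (b) identifies the largest radially decreasing weight up to a constant and a dilation. It shows that the exponent in (a) is sharp even for some groups of exponential growth, because $\Lambda_B(r)\le Cr^{-2}$ on polycyclic groups and on the lamplighter group \cite{Tes11}. Part (c) is a counterpart, for all transient Cayley graphs, of the averaged inverse-square lower bounds of Keller and Lemm \cite{KL23} on $\Z^d$.
\end{remark}

For general walks, the role of $|x|^2$ is played by the cost of translating a function by $x$.

\begin{corollary}\label{cor:transl}
There is an absolute constant $c>0$ with the following property. Let $\dim G\ge3$ and let $w\colon G\to[0,\kappa]$ satisfy
\[
w(x)\|R_xf-f\|^2\le\Q(f)\qquad\text{for all }x\in G,\ f\in C_c(G).
\]
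Then $cw$ is a Hardy weight.
\end{corollary}

\begin{remark}
On $\Z^d$, $d\ge3$, Plancherel's theorem shows that one may take
\[
w(x)=\min\Big\{\kappa,\ \inf_{\xi}\frac{\sum_v\mu(v)(1-\cos\langle v,\xi\rangle)}{2(1-\cos\langle x,\xi\rangle)}\Big\}
\]
for every transition weight, where the infimum runs over the $\xi\in\R^d$ with non-zero denominator. This one formula gives the decay $|x|^{-2}$ found in \cite{HKP26c} and the decay $|x|^{-2\sigma}$ found in \cite{HKP26a} for the fractional Laplacian of order $\sigma\in(0,1)$. It does not give their sharp constants.
\end{remark}

We now come to the key tool. Along with $\Lambda$, we consider the \emph{isoperimetric profile} and the \emph{integrated density of states},
\[
\Phi(n)=\inf_{0<|A|\le n}\frac{\Q(1_A)}{|A|},\qquad
N(t)=\langle P_t\delta_e,\delta_e\rangle,
\]
where $P_t=1_{[0,t]}(\Delta)$ and $\delta_x=1_{\{x\}}$.

\begin{theorem}\label{thm:scaling}
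For every $d\in\N$ there is $C_d\ge1$ with the following property. For every group $G$ with $\dim G\ge d$, every transition weight, all $0<m\le n$ and all $0<t\le t'\le\kappa$,
\begin{enumerate}
\item[(a)] $\min\{\Lambda(m),\kappa\}\le C_d\,(n/m)^{2/d}\,\Lambda(n)$,
\item[(b)] $\min\{\Phi(m),\kappa\}\le C_d\,(n/m)^{1/d}\,\Phi(n)$,
\item[(c)] $N(t)\le C_d\,(t/t')^{d/2}\,N(t')$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponents are attained on $\Z^d$. For $m=1$ and $t'=\kappa$, one recovers the familiar bounds of dimension $d$. The point of the theorem is that the comparison may start at any scale.

For an amenable Cayley graph, let $\Fol(t)$ be the least size of a non-empty set $A$ with at most $|A|/t$ boundary edges. Taking $m=\Fol(t)/2$ and $n=\Fol(Kt)$ in (b), we get
\[
\Fol(Kt)\ge\tfrac12\,C_d^{-d}\,K^d\,\Fol(t)\qquad\text{for all }K,t\ge1 .
\]
Apply this with $d+1$ in place of $d$. If $\Fol(Kt)\le K^d\,\Fol(t)$ holds for a single $t\ge1$ and a single $K>2C_{d+1}^{d+1}$, then $G$ is virtually nilpotent of Hirsch length at most $d$.
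\end{remark}

Part (c) has a consequence for Schr\"odinger operators. Let $n_-(V)$ be the number of negative eigenvalues of $\Delta-V$. More precisely, it is the supremum of the dimensions of the subspaces of $C_c(G)$ on which $\Q(\varphi)<\sum_GV\varphi^2$ for $\varphi\ne0$.

\begin{theorem}\label{thm:clr}
There is an absolute constant $C$ such that for every group $G$ with $\dim G\ge3$, every transition weight, every $V\colon G\to[0,\kappa/4]$ and all $0<\eps\le1$,
\[
n_-(V)\le\frac{C}{\eps^2}\sum_{x\in G}N\big((1+\eps)^2V(x)\big).
\]
\end{theorem}

\begin{remark}
The sum $\sum_xN(V(x))$ is the phase space volume, so this is the Cwikel--Lieb--Rozenblum inequality in its semiclassical form. For a general $V\ge0$, each site with $V>\kappa/4$ adds at most one eigenvalue.
\end{remark}

Section~\ref{sec:criterion} contains two truncation arguments that work on any graph. Section~\ref{sec:growth} provides the input from group theory. Theorem~\ref{thm:scaling} is proven in Sections~\ref{sec:profile} and~\ref{sec:ids}, and the remaining results are deduced in Section~\ref{sec:proofs}.

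\section{A criterion for general graphs}\label{sec:criterion}

In this section, $X$ is a countable set and
\[
\Q(\varphi)=\frac12\sum_{x,y\in X}b(x,y)\big(\varphi(x)-\varphi(y)\big)^2
\]
with a symmetric, locally summable $b\ge0$. For $0\le s\le t$, let
\[
\varphi^{[s,t]}=\min\{(|\varphi|-s)_+,\,t-s\}.
\]
If the intervals $(s_j,t_j)$ are pairwise disjoint, then
\begin{equation}\label{eq:trunc}
\sum_j\Q\big(\varphi^{[s_j,t_j]}\big)\le\Q(\varphi).
\end{equation}
Indeed, along every edge the moduli of the increments of the truncations add up to at most the modulus of the increment of $\varphi$.

The following criterion is a version of the truncation method of \cite{Maz11,BCLS95}. We average over the levels in order to retain the constant.

\begin{proposition}\label{prop:criterion}
Let $W\colon(0,\infty)\to[0,\infty)$ be bounded and non-increasing, and assume $\Q(f)\ge W(v)\|f\|^2$ whenever $|\supp f|\le v$. Let $a\ge1$, $0\le\gamma<1$ and $K>1$ be such that
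\[
W(v)\le a\,r^\gamma\,W(rv)\quad\text{for }v>0,\ 1\le r\le K,
\qquad
\eta:=\frac{a}{(1-\gamma)\log K}<1 .
\]
Then, for all $\varphi\in C_c(X)$,
\[
\Q(\varphi)\ge\frac{(1-\sqrt\eta)^2}{aK^\gamma}\sum_{n=1}^\infty W(n)\varphi^*(n)^2 .
\]
\end{proposition}

\begin{proof}
Put $\varphi^*(v)=\varphi^*(\lceil v\rceil)$ for $v>0$. The integral $J=\int_0^\infty W(v)\varphi^*(v)^2\,dv$ is finite and dominates the sum in the statement.

For $u\in[0,1)$ and $j\in\Z$, let $v_j=K^{j+u}$, $t_j=\varphi^*(v_j)$ and $\varphi_j=\varphi^{[t_{j+1},t_j]}$. The support of $\varphi_j$ has fewer than $v_{j+1}$ elements. Therefore,
\[
\Q(\varphi_j)\ge W(v_{j+1})\|\varphi_j\|^2\ge\frac1{aK^\gamma}\int_{v_j}^{v_{j+1}}W(v)\big(\varphi^*(v)-t_{j+1}\big)^2\,dv .
\]
For $v\in[v_j,v_{j+1})$, write $r(v,u)=v_{j+1}/v$. Summing over $j$ and using \eqref{eq:trunc}, we obtain
\[
\int_0^\infty W(v)\big(\varphi^*(v)-\varphi^*(r(v,u)v)\big)^2\,dv\le aK^\gamma\Q(\varphi).
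\]
For fixed $v$ and uniformly distributed $u$, the number $r(v,u)$ has the distribution $dr/(r\log K)$ on $(1,K]$. Since $\int_0^\infty W(v)\varphi^*(rv)^2\,dv\le ar^{\gamma-1}J$, it follows that
\[
\int_0^1\!\!\int_0^\infty W(v)\varphi^*(r(v,u)v)^2\,dv\,du\le\frac{aJ}{\log K}\int_1^Kr^{\gamma-2}\,dr\le\eta J .
\]
The triangle inequality in $L^2(W(v)\,dv\,du)$ now gives $\sqrt J\le\sqrt{aK^\gamma\Q(\varphi)}+\sqrt{\eta J}$.
\end{proof}

The next lemma is needed only for \eqref{eq:half}. It replaces a test function by one that is not much larger than its mean square on its support.

\begin{lemma}\label{lem:flat}
For $0<\eps<1/4$ there is $M_\eps\ge1$ with the following property. For every $\varphi\in C_c(X)$ with $\|\varphi\|=1$, there is $f\ge0$ with $\|f\|=1$, $\supp f\subseteq\supp\varphi$ and
\[
\Q(f)\le\frac{\Q(\varphi)}{1-2\eps},\qquad f^2\le\frac{M_\eps}{|\supp f|}.
\]
\end{lemma}

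\begin{proof}
Let $K=\exp(2/\eps)$. For $u\in[0,1)$ and $j\in\Z$, put $t_j=K^{j+u}$ and $\varphi_j=\varphi^{[t_j,t_{j+1}]}$. If $t_j<|\varphi(x)|\le t_{j+1}$, then $\varphi_j(x)^2\ge(1-2/r)\varphi(x)^2$ with $r=|\varphi(x)|/t_j$. The mean of $1/r$ over $u$ is at most $1/\log K$. So we can fix $u$ with $\sum_j\|\varphi_j\|^2\ge1-\eps$. Furthermore,
\[
\sum_j\|\varphi_j\|_\infty^2\,|\supp\varphi_j|\le K^2\sum_{x}\ \sum_{j:\,t_j<|\varphi(x)|}t_j^2\le2K^2 .
\]
Let $M_\eps=2K^2/\eps$. The indices $j$ with $\|\varphi_j\|_\infty^2|\supp\varphi_j|\le M_\eps\|\varphi_j\|^2$ then contribute at least $1-2\eps$ to $\sum_j\|\varphi_j\|^2$. By \eqref{eq:trunc}, one of them satisfies $\varphi_j\ne0$ and $\Q(\varphi_j)\le\Q(\varphi)\|\varphi_j\|^2/(1-2\eps)$. Take $f=\varphi_j/\|\varphi_j\|$.
\end{proof}

\section{Growth of balls}\label{sec:growth}

In this section we collect what we need from the theory of approximate groups. A \emph{$K$-approximate group} is a finite symmetric set $H\ni e$ such that $H^2\subseteq YH$ for a symmetric set $Y$ with $|Y|\le K$. A group is \emph{finite-by-nilpotent} if it has a finite normal subgroup with nilpotent quotient. Such a group is virtually nilpotent.

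\begin{theorem}[{\cite[Theorem~1.6]{BGT12}, \cite[Theorem~5.4]{Tao08}}]\label{thm:approx}
For every $K\ge1$ there is $M\in\N$ such that the following holds in every group.
\begin{enumerate}
\item[(a)] Every $K$-approximate group is covered by $M$ left cosets of a finitely generated finite-by-nilpotent subgroup.
\item[(b)] If $A,B$ are finite non-empty sets with $\|1_A*1_B\|^2\ge K^{-1}|A|^{3/2}|B|^{3/2}$, then $|A\cap xH|\ge|A|/M$ for some element $x$ and some $M$-approximate group $H$.
\end{enumerate}
\end{theorem}

The next proposition is contained in a much finer theorem of Tessera and Tointon \cite{TT24}. For the reader's convenience, we derive it from Theorem~\ref{thm:approx}~(a).

\begin{proposition}\label{prop:growth}
For every integer $d\ge0$ there is $c_d>0$ with the following property. If $E\ni e$ is a finite symmetric set with $\dim\langle E\rangle\ge d$, then
\[
|E^j|\ge c_d\,j^d\,|E|\qquad\text{for all }j\in\N .
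\]
\end{proposition}

\begin{proof}
We first treat finite-by-nilpotent groups $\Gamma=\langle E\rangle$, by induction on $d$. The case $d=0$ is trivial, so let $d\ge1$. Let $(\Gamma_i)$ be the lower central series of a nilpotent quotient of $\Gamma$ by a finite normal subgroup, and put $V_i=(\Gamma_i/\Gamma_{i+1})\otimes\mathbb Q$. The dimensions of the $V_i$ add up to $\dim\Gamma$, and $V_i=0$ implies $V_{i+1}=0$. Hence, $V_1\ne0$ and $V_1\oplus\dots\oplus V_d$ has dimension at least $d$.

The space $V_i$ is spanned by the images of the commutators of weight $i$ in the elements of $E$, and these commutators lie in $E^{4^i}$. Choose bases of $V_1,\dots,V_d$ among them. Let $\chi\colon\Gamma\to\Z$ be a non-zero homomorphism that vanishes on all but one of the basis elements of $V_1$. Then
\[
E_1=E^{4^d}\cap\ker\chi
\]
contains all but one of the chosen elements, and so $\dim\langle E_1\rangle\ge d-1$. Every fiber of $\chi$ in $E$ has at most $|E^2\cap\ker\chi|\le|E_1|$ elements, which gives $|\chi(E)||E_1|\ge|E|$. As $\chi(E)\subseteq\Z$ has at least two elements, we also have $|\chi(E^i)|\ge i(|\chi(E)|-1)\ge i|\chi(E)|/2$. By the induction hypothesis,
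\[
|E^{(4^d+1)i}|\ge|\chi(E^i)|\,|E_1^i|\ge\tfrac12c_{d-1}\,i^d\,|E| ,\qquad i\in\N .
\]
Since $|E^j|$ is non-decreasing in $j$, this completes the induction.

Now let $\langle E\rangle$ be arbitrary. We may assume that $j$ is large in terms of $d$ and that $|E^j|\le j^d|E|$. By the pigeonhole principle, there is $i$ with $\sqrt j\le i\le j/5$ and $|E^{5i}|\le5^{3d}|E^i|$. Choose a maximal set $Y\subseteq E^{4i}$ for which the sets $yE^i$, $y\in Y$, are disjoint. Then $|Y|\le5^{3d}$ and $E^{4i}\subseteq YE^{2i}$. So $E^{2i}$ is a $2\cdot5^{3d}$-approximate group. By Theorem~\ref{thm:approx}~(a), it is covered by $M=M(d)$ left cosets of a finite-by-nilpotent subgroup $\Gamma\le\langle E\rangle$.

If the index of $\Gamma$ exceeded $M$, then $E^M$ would meet more than $M$ left cosets. This is impossible because $2i\ge M$ for large $j$. Hence, the index is at most $M$, and $\dim\Gamma\ge d$. By Schreier's lemma, $E'=E^{2M}\cap\Gamma$ generates $\Gamma$. Moreover, $|E'|\ge|E^2\cap\Gamma|\ge|E|/M$. The claim follows from the first part applied to $(E')^{\lfloor j/(2M)\rfloor}\subseteq E^j$.
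\end{proof}

A \emph{length function} is a map $\ell\colon G\to[0,\infty)$ with $\ell(e)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. Its balls are $B_\ell(r)=\{\ell\le r\}$.

\begin{lemma}\label{lem:balls}
Let $\dim G\ge d$ and $0<r\le r'$. If $S\subseteq B_\ell(r)$ and $B_\ell(r')$ is finite, then
\[
|B_\ell(r)|\le c_d^{-1}(2r/r')^d\,|B_\ell(r')| .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:growth} to $E=B_\ell(r)$ and $j=\lfloor r'/r\rfloor\ge r'/(2r)$, and note that $E^j\subseteq B_\ell(r')$.
\end{proof}

\section{Scaling of $\Lambda$ and $\Phi$}\label{sec:profile}

In this section we show how to shrink the support of a test function at a controlled cost in energy. Throughout, $f\in C_c(G)$ satisfies $f\ge0$ and $\|f\|=1$, and we write
\[
A=\supp f,\qquad n=|A|,\qquad p=f^2,\qquad\lambda=\Q(f).
\]
We attach to $f$ a function $F$, a length function $\ell$ and a number $\omega\in(0,1]$ by
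\[
F=\sum_{a\in A}p(a)1_{a^{-1}A},\qquad
\ell(x)=\frac{\|L_xF-F\|}{\sqrt n},\qquad
\omega=\frac{\|F\|^2}{n}.
\]
We call $\omega$ the \emph{overlap} of $f$. Note that $0\le F\le1$ and $\sum_GF=n$. From $L_sF=\sum_{a\in G}p(as)1_{a^{-1}A}$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:ell}
\ell(s)\le\|R_sp-p\|_1\le2\|R_sf-f\|,\qquad s\in G .
\end{equation}
For $s\in S$, the right hand side is at most $\sqrt{8\lambda/\kappa}$.

For $k\in\N$ and $\bg=(g_1,\dots,g_k)\in G^k$ with $g_1=e$, let
\[
h_\bg(x)=\prod_{i=1}^kf(g_ix).
\]
Only finitely many of these functions are non-zero. The substitution $a_i=g_ix$ is a bijection from the set of pairs $(\bg,x)$ onto $G^k$, and it turns $h_\bg(x)^2$ into $p(a_1)\cdots p(a_k)$. It also gives $\sum_\bg\langle h_\bg,R_sh_\bg\rangle=\langle f,R_sf\rangle^k$. Hence,
\begin{equation}\label{eq:tensor}
\sum_\bg\|h_\bg\|^2=1,\qquad
\sum_\bg\Q(h_\bg)=\sum_{s\in G}\mu(s)\big(1-\langle f,R_sf\rangle^k\big)\le k\lambda .
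\end{equation}

The first lemma is useful when the overlap is small.

\begin{lemma}\label{lem:small}
For $0<\eps<1$ there is $g\in G$ such that $h(x)=f(x)f(gx)$ is non-zero and satisfies
\[
|\supp h|\le\frac{\omega n}{\eps},\qquad\Q(h)\le\frac{2\lambda}{1-\eps}\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Let $k=2$. With $a_1=x$ and $a_2=g_2x$, we have
\[
|\supp h_\bg|=|A\cap g_2^{-1}A|=|a_1^{-1}A\cap a_2^{-1}A| .
\]
Therefore,
\[
\sum_\bg\|h_\bg\|^2\,|\supp h_\bg|=\sum_{a_1,a_2}p(a_1)p(a_2)\,|a_1^{-1}A\cap a_2^{-1}A|=\|F\|^2=\omega n .
\]
By Markov's inequality, the $\bg$ with $|\supp h_\bg|\le\omega n/\eps$ contribute at least $1-\eps$ to $\sum_\bg\|h_\bg\|^2$. By \eqref{eq:tensor}, their total energy is at most $2\lambda$. So one of them is as required.
\end{proof}

The second lemma covers large overlap and is the heart of the proof. The idea is that $\bg$ determines the typical points of $h_\bg$ up to an error $k^{-1/2}$ with respect to $\ell$.

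\begin{lemma}\label{lem:large}
For $d\in\N$ and $0<\delta\le1$ there is $C=C(d,\delta)\ge1$ with the following property. Assume $\dim G\ge d$ and $\omega\ge\delta$. Then for every $k\in\N$ with $k\lambda\le\kappa$, there is $\varphi\ne0$ with
\[
|\supp\varphi|\le Ck^{-d/2}n,\qquad\Q(\varphi)\le12k\lambda\|\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
For $k<36/\delta$ we can take $\varphi=f$. So let $k\ge36/\delta$ and define
\[
Y_\bg=\frac1k\sum_{i=1}^k1_{g_i^{-1}A},\qquad D_\bg(x)=\frac{\|Y_\bg-L_xF\|}{\sqrt n}.
\]
In the variables $a_i=g_ix$, we have $Y_\bg=L_x\big(k^{-1}\sum_i1_{a_i^{-1}A}\big)$. If $a_1,\dots,a_k$ are independent with law $p$, then the vectors $1_{a_i^{-1}A}\in\ell^2(G)$ are independent, with mean $F$ and squared norm $n$. Consequently,
\begin{equation}\label{eq:variance}
\sum_{\bg,x}h_\bg(x)^2D_\bg(x)^2=\frac1n\,\mathbb E\Big\|\frac1k\sum_{i=1}^k1_{a_i^{-1}A}-F\Big\|^2\le\frac1k .
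\end{equation}

Let $\chi_\bg=\min\{1,(3-\sqrt kD_\bg)_+\}$ and $\varphi_\bg=\chi_\bg h_\bg$. We have $\chi_\bg=1$ where $D_\bg\le2/\sqrt k$, so \eqref{eq:variance} gives
\[
\sum_\bg\|\varphi_\bg\|^2\ge\frac34 .
\]
Moreover, $|D_\bg(xs)-D_\bg(x)|\le\ell(s)$, and thus
\[
|\varphi_\bg(xs)-\varphi_\bg(x)|\le|h_\bg(xs)-h_\bg(x)|+\sqrt k\,\ell(s)\,h_\bg(x).
\]
By \eqref{eq:ell}, we have $\frac12\sum_s\mu(s)\ell(s)^2\le4\lambda$. Minkowski's inequality and \eqref{eq:tensor} now yield
\[
\sum_\bg\Q(\varphi_\bg)\le\big(\sqrt{k\lambda}+2\sqrt{k\lambda}\big)^2=9k\lambda .
\]
So some $\varphi=\varphi_\bg\ne0$ satisfies $\Q(\varphi)\le12k\lambda\|\varphi\|^2$.

It remains to estimate the support. For $x,y\in\supp\varphi$,
\[
\ell(x^{-1}y)=\frac{\|L_yF-L_xF\|}{\sqrt n}\le D_\bg(x)+D_\bg(y)\le\frac6{\sqrt k}.
\]
Hence, $|\supp\varphi|\le|B_\ell(6/\sqrt k)|$. This ball contains $S$, because $\ell\le\sqrt{8\lambda/\kappa}\le\sqrt{8/k}$ on $S$. On the other hand, every $x\in B_\ell(\sqrt\delta)$ satisfies
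\[
\langle L_xF,F\rangle=\|F\|^2-\frac n2\,\ell(x)^2\ge\frac{\delta n}2 .
\]
Since $F\ge0$ and $\sum_x\langle L_xF,F\rangle=n^2$, we conclude that $|B_\ell(\sqrt\delta)|\le2n/\delta$. Lemma~\ref{lem:balls} with $r=6/\sqrt k\le r'=\sqrt\delta$ gives
\[
|\supp\varphi|\le c_d^{-1}\Big(\frac{12}{\sqrt{\delta k}}\Big)^d\,\frac{2n}\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}~(a)]
Fix $m>0$. Let $\delta=4^{-d}/2$, let $C=C(d,\delta)$ be as in Lemma~\ref{lem:large}, and put $C_d=24C^{2/d}$. Since $\Q(|f|)\le\Q(f)$, it suffices to show that every $f$ as above satisfies
\[
\min\{\Lambda(m),\kappa\}\le C_d\max\{1,n/m\}^{2/d}\,\lambda .
\]
We use induction on $n=|\supp f|$. The claim is trivial for $n\le m$, so let $n>m$.

Suppose that $\omega<\delta$. Lemma~\ref{lem:small} with $\eps=1/2$ provides a non-zero $h\ge0$ with $n'=|\supp h|\le4^{-d}n$ and $\Q(h)\le4\lambda\|h\|^2$. If $n'\le m$, then $\Lambda(m)\le4\lambda$. Otherwise, the induction hypothesis for $h/\|h\|$ gives
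\[
\min\{\Lambda(m),\kappa\}\le C_d(n'/m)^{2/d}\,4\lambda\le C_d(n/m)^{2/d}\lambda .
\]

Suppose that $\omega\ge\delta$, and let $k=\lceil(Cn/m)^{2/d}\rceil$. Either $\kappa<k\lambda$, or Lemma~\ref{lem:large} gives $\Lambda(m)\le12k\lambda$. In both cases, the claim follows from $k\le2(Cn/m)^{2/d}$.
\end{proof}

To prove (b), we apply (a) to a transition weight that is adapted to the given set. It is important here that the constant in (a) does not depend on the walk.

\begin{proof}[Proof of Theorem~\ref{thm:scaling}~(b)]
Fix $m>0$ and keep $\delta=4^{-d}/2$. Let $f=n^{-1/2}1_A$ with $n=|A|$, so that $\lambda=\Q(1_A)/|A|$. We show by induction on $n$ that
\[
\min\{\Phi(m),\kappa\}\le C_d'\max\{1,n/m\}^{1/d}\,\lambda
\]
for a constant $C_d'\ge4$ depending only on $d$. Again, we may assume $n>m$. If $\omega<\delta$, then the argument from (a) applies, because $h$ is a multiple of an indicator function and $4(4^{-d})^{1/d}=1$.

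Let $\omega\ge\delta$. Put
\[
\beta(s)=\|R_sp-p\|_1=\|R_sf-f\|^2,\qquad
\beta'=\beta+\frac\lambda\theta,\qquad\mu'=\frac\mu{\beta'},
\]
where $\theta=\sum_G\mu$. As $G$ is infinite, $\lambda>0$. So $\mu'$ is a transition weight, and we denote the associated objects by $\Q'$, $\Lambda'$ and $\kappa'$. Note that $\sum_G\mu\beta'=3\lambda$. In particular, $\mu(s)^2\le3\lambda\mu'(s)$ for all $s$, and thus $\kappa^2\le3\lambda\kappa'$. For $\varphi$ with $\|\varphi\|=1$ and $|\supp\varphi|\le m$, the coarea formula and the Cauchy--Schwarz inequality give
\[
\Phi(m)\le\frac12\sum_s\mu(s)\|R_s\varphi^2-\varphi^2\|_1\le\sum_s\mu(s)\|R_s\varphi-\varphi\|\le\sqrt{6\lambda\,\Q'(\varphi)} .
\]
Together, these estimates show
\begin{equation}\label{eq:cheeger}
\min\{\Phi(m),\kappa\}^2\le6\lambda\min\{\Lambda'(m),\kappa'\}.
\end{equation}

In the present case, $F(x)=|A\cap Ax^{-1}|/n=F(x^{-1})$. Hence, by \eqref{eq:ell},
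\[
\|R_sF-F\|=\|L_sF-F\|\le\sqrt n\,\beta(s).
\]
The function $u=(F-\delta/4)_+$ therefore satisfies $\Q'(u)\le\frac n2\sum_G\mu\beta=n\lambda$. Its support has at most $4n/\delta$ elements, and $u^2\ge F^2-\delta F/2$ implies $\|u\|^2\ge\delta n/2$. So $\Lambda'(4n/\delta)\le2\lambda/\delta$. By (a) for $\mu'$,
\[
\min\{\Lambda'(m),\kappa'\}\le C_d\Big(\frac{4n}{\delta m}\Big)^{2/d}\frac{2\lambda}\delta .
\]
Inserting this into \eqref{eq:cheeger} completes the induction.
\end{proof}

If $G$ is not virtually nilpotent, then a function of small energy that is flat in the sense of Lemma~\ref{lem:flat} cannot have large overlap. This leads to the explicit constant in \eqref{eq:half}.

\begin{proposition}\label{prop:two}
For $0<\eps<1/4$ and $K\ge1$ there is $c=c(\eps,K)>0$ with the following property. If $\dim G=\infty$, $v>0$ and $\Lambda(Kv)<c\kappa$, then
\[
\Lambda(v)\le\frac2{1-3\eps}\,\Lambda(Kv).
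\]
\end{proposition}

\begin{proof}
Let $\delta=\eps/K$. We claim that there is $c>0$, depending only on $\eps$ and $K$, such that
\begin{equation}\label{eq:rigid}
p\le M_\eps/n\quad\text{and}\quad\omega\ge\delta\qquad\text{imply}\qquad\lambda\ge2c\kappa .
\end{equation}
Let $A_1=\{p\ge\sqrt\delta/(2n)\}$. The set $A\setminus A_1$ has $p$-mass at most $\sqrt\delta/2$. So $|A_1|\ge n/(2M_\eps)$, and the terms with $a\notin A_1$ contribute at most $\sqrt{\delta n}/2$ to the norm $\|F\|\ge\sqrt{\delta n}$. It follows that
\[
\|1_{A_1^{-1}}*1_A\|=\Big\|\sum_{a\in A_1}1_{a^{-1}A}\Big\|\ge\frac{\sqrt\delta}{2M_\eps}\,n^{3/2}.
\]
By Theorem~\ref{thm:approx}~(b) and~(a), a fixed proportion of $A_1^{-1}$ lies in one left coset of a virtually nilpotent subgroup $\Gamma$. Hence, some right coset $\Gamma y$ has $p$-mass at least $\alpha$, where $\alpha>0$ depends only on $\eps$ and $K$.

Since $G$ is not virtually nilpotent, $\Gamma$ has infinite index. So the connected graph on the right cosets with the edges $\{\Gamma z,\Gamma zs\}$, $s\in S$, is infinite. Fewer than $2/\alpha$ cosets have mass larger than $\alpha/2$. Thus, a coset of mass at most $\alpha/2$ is reached from $\Gamma y$ in at most $2/\alpha$ steps. Each step changes the mass by at most $\max_{s\in S}\|R_sp-p\|_1\le\sqrt{8\lambda/\kappa}$. This gives $\alpha^2/4\le\sqrt{8\lambda/\kappa}$ and proves \eqref{eq:rigid}.

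Now let $\|\varphi\|=1$, $|\supp\varphi|\le Kv$ and $\Q(\varphi)<c\kappa$. The function $f$ from Lemma~\ref{lem:flat} satisfies $n\le Kv$, $p\le M_\eps/n$ and $\lambda<2c\kappa$. By \eqref{eq:rigid}, its overlap is less than $\delta$. Lemma~\ref{lem:small} then yields a function whose support has at most $\delta n/\eps\le v$ elements, and so
\[
\Lambda(v)\le\frac{2\lambda}{1-\eps}\le\frac{2\Q(\varphi)}{(1-\eps)(1-2\eps)}\le\frac{2\Q(\varphi)}{1-3\eps}.
\]
It remains to take the infimum over $\varphi$.
\end{proof}

\section{Scaling of $N$}\label{sec:ids}

In this section, powers of a positive definite function take the place of the products $h_\bg$. Their norm is estimated through the growth of level sets, an idea that goes back to Hal\'asz \cite{Hal77}. We use the standard fact that $\tau(U)=\langle U\delta_e,\delta_e\rangle$ is a trace on the algebra of bounded operators commuting with all $L_x$. In particular, $\tau(UU')\ge0$ for positive operators $U,U'$ in this algebra.

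\begin{proof}[Proof of Theorem~\ref{thm:scaling}~(c)]
We may assume $N(t)>0$ and $t'\ge4t$. Let $k=\lfloor t'/(4t)\rfloor\ge t'/(8t)$. With the unit vector $\xi=N(t)^{-1/2}P_t\delta_e$, define
\[
\psi(x)=\langle L_x\xi,\xi\rangle=\frac{P_t\delta_e(x)}{N(t)} .
\]
This function is symmetric and positive definite, and it satisfies
\[
\psi(e)=1,\qquad\|\psi\|^2=\frac1{N(t)},\qquad\sum_s\mu(s)\big(1-\psi(s)\big)=\Delta\psi(e)\le t .
\]

The function $u=\psi^{2k}$ is summable and, by Schur's product theorem, positive definite. So the operator $U$ with kernel $u(x^{-1}y)$ is bounded and positive, and it commutes with all $L_x$. We have $\tau(U)=1$. Since $1-u\le2k(1-\psi)$, we also have
\[
\tau(U\Delta)=\sum_s\mu(s)\big(1-u(s)\big)\le2kt\le\frac{t'}2 .
\]
From $t'(1-P_{t'})\le\Delta$, we infer
\begin{equation}\label{eq:lowerN}
\frac12\le\tau(UP_{t'})=\langle P_{t'}\delta_e,u\rangle\le N(t')^{1/2}\|u\| .
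\end{equation}

To bound $\|u\|$, consider the length function
\[
\ell(x)=\sqrt{1-\psi(x)^2}=2^{-1/2}\|L_x\xi\otimes L_x\xi-\xi\otimes\xi\| .
\]
On $S$, we have $\ell^2\le2(1-\psi)\le2t/\kappa\le1/k$. Moreover, $|B_\ell(1/2)|\le\frac43\|\psi\|^2$. We claim that, with $C$ depending only on $d$,
\[
\sum_{B_\ell(r)}\psi^2\le\frac{Cr^d}{N(t)}\qquad\text{for all }r\ge k^{-1/2}.
\]
For $r\le1/2$ this follows from Lemma~\ref{lem:balls} and $\psi^2\le1$. For $r>1/2$ it follows from $\|\psi\|^2=1/N(t)$. Finally, $u^2=\psi^2(1-\ell^2)^{2k-1}\le\psi^2\exp(-k\ell^2)$, and therefore
\[
\|u\|^2\le\sum_{j=1}^\infty\exp\big(-(j-1)^2\big)\sum_{B_\ell(j/\sqrt k)}\psi^2\le\frac{C'k^{-d/2}}{N(t)} .
\]
Together with \eqref{eq:lowerN}, this gives $N(t)\le4C'(8t/t')^{d/2}N(t')$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main}, Corollaries~\ref{cor:cayley} and~\ref{cor:transl}, and Theorem~\ref{thm:clr}}\label{sec:proofs}

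We now combine the criterion from Section~\ref{sec:criterion} with the scaling laws.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:scaling}~(a), the function $W=\min\{\Lambda,\kappa\}$ satisfies
\begin{equation}\label{eq:W}
W(v)\le C_3\,r^{2/3}\,W(rv)\qquad\text{for all }v>0,\ r\ge1 .
\end{equation}
So \eqref{eq:main} follows from Proposition~\ref{prop:criterion} with $a=C_3$, $\gamma=2/3$ and $K=\exp(12C_3)$.

Next, let $\dim G=\infty$ and $0<\eps<1/5$. Put $K=\exp(8/\eps^2)$, take $c=c(\eps,K)$ from Proposition~\ref{prop:two}, and let $\widetilde W=\min\{\Lambda,c\kappa\}$. With $a=2/(1-3\eps)\le8$, we have $\widetilde W(v)\le a\widetilde W(Kv)$ for all $v>0$. Indeed, this is Proposition~\ref{prop:two} if $\Lambda(Kv)<c\kappa$, and it is trivial otherwise. By monotonicity, Proposition~\ref{prop:criterion} applies to $\widetilde W$ with $\gamma=0$ and $\eta\le\eps^2$. The resulting constant is at least
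\[
\tfrac12(1-\eps)^2(1-3\eps)\ge\tfrac12(1-5\eps).
\]
After renaming $\eps$, this is \eqref{eq:half}.

For the converse, note that $\sum_jW(j)\varphi^*(j)^2\ge W(n)\|\varphi\|^2$ for every non-increasing sequence $W$ and every $\varphi$ with $|\supp\varphi|\le n$.
\end{proof}

The next proof uses the averaging argument of Coulhon and Saloff-Coste \cite{CSC93}.

\begin{proof}[Proof of Corollary~\ref{cor:transl}]
Let $\varphi\in C_c(G)$ and list its support as $x_1,x_2,\dots$ with $w(x_1)\ge w(x_2)\ge\dots$. Fix $n\le|\supp\varphi|$, and let $f\ge0$ satisfy $\|f\|=1$ and $|\supp f|\le n/2$. Then
\[
\sum_{x\in G}\langle R_xf,f\rangle=\|f\|_1^2\le\frac n2 .
\]
So there is $i\le n$ with $\langle R_{x_i}f,f\rangle\le1/2$, that is, $\|R_{x_i}f-f\|^2\ge1$. The hypothesis gives $w(x_n)\le w(x_i)\le\Q(f)$. Hence, by \eqref{eq:W},
\[
w(x_n)\le\min\{\Lambda(n/2),\kappa\}\le2C_3\min\{\Lambda(n),\kappa\}.
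\]
Since $\sum_Gw\varphi^2\le\sum_nw(x_n)\varphi^*(n)^2$, the claim follows from \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
Let $\mu=1_S$, $q=|S|$ and $\rho(x)=1+|x|$.

(a) Writing $x$ as a word in $S$, we get
\[
\|R_xf-f\|\le|x|\max_{s\in S}\|R_sf-f\|\le|x|\sqrt{2\Q(f)} .
\]
So Corollary~\ref{cor:transl} applies to $w=\rho^{-2}/2$.

(b) Let $\zeta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\zeta(t)=0$ otherwise. Put $\chi_j=\zeta(2\log_2\rho-j)$ for $j\in\Z$. Then $\sum_j\chi_j^2=1$, and with an absolute constant $C$,
\[
\sigma(x,s):=\sum_j\big(\chi_j(x)-\chi_j(xs)\big)^2\le\frac C{\rho(x)\rho(xs)},\qquad s\in S .
\]
Expanding the squares and using (a), we find
\begin{align*}
\sum_j\Q(\chi_j\varphi)&=\Q(\varphi)+\frac12\sum_{x\in G}\sum_{s\in S}\sigma(x,s)\varphi(x)\varphi(xs)\\
&\le\Q(\varphi)+Cq\sum_G\frac{\varphi^2}{\rho^2}\le C'q\,\Q(\varphi).
\end{align*}
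If $x,y\in\supp\chi_j$, then $\rho(y)<2\rho(x)$, that is, $|y|\le2|x|$. Therefore,
\[
\Q(\chi_j\varphi)\ge\sum_{x\in G}\Lambda_B(2|x|)\chi_j(x)^2\varphi(x)^2 .
\]
Summation over $j$ proves the first assertion. The second follows by testing the Hardy inequality with functions supported in a ball.

(c) Let $p_j$ be the $j$-step distribution of the simple random walk. Then $\Gr=q^{-1}\sum_jp_j$ and $\|p_j\|_\infty\le p_{2\lfloor j/2\rfloor}(e)$. So the series converges uniformly, and $\Gr$ vanishes at infinity. For $0<r\le\Gr(e)/2$, the function $\psi_r=\Gr^{[r,2r]}$ is thus finitely supported, and Green's formula gives
\begin{equation}\label{eq:green}
r=\psi_r(e)=\sum_{x\sim y,\ \Gr(x)>\Gr(y)}\big(\Gr(x)-\Gr(y)\big)\big(\psi_r(x)-\psi_r(y)\big)\ge\Q(\psi_r).
\end{equation}
Since $\psi_{t/2}=t/2$ on $\Omega$, part (a) yields $c\sum_\Omega\rho^{-2}\le2/t$.

Now take $r=t$ in \eqref{eq:green}. An edge contributes only if $x\in\Omega$ and $\Gr(y)<2t$. In this case $\Gr(x)\le q\Gr(y)<2qt$, because $\Gr$ is superharmonic. So the contribution of the edge is at most
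\[
\big(\Gr(x)-\Gr(y)\big)^2\le16q^2t^2\Big(1-\sqrt{\Gr(y)/\Gr(x)}\Big)^2 .
\]
On the other hand, a direct computation gives
\[
2w_{\Gr}(x)=\frac{\Delta\Gr(x)}{\Gr(x)}+\sum_{y\sim x}\Big(1-\sqrt{\Gr(y)/\Gr(x)}\Big)^2 .
\]
Hence, $1/t\le32q^2\sum_\Omega w_{\Gr}$. Combining the two estimates finishes the proof.
\end{proof}

\begin{remark}
Part (a) alone needs less than Theorem~\ref{thm:scaling}. One can apply Proposition~\ref{prop:criterion} to the lower bound for $\Lambda$ in terms of volume growth from \cite{CSC93}, whose regularity follows from Proposition~\ref{prop:growth}. That lower bound is in general much smaller than $\Lambda$, so this route does not lead to Theorem~\ref{thm:main}.
\end{remark}

We close with the eigenvalue bound. The derivation of \eqref{eq:rumin} below follows Rumin \cite{Rum10} and Frank \cite{Fra14}. The new ingredient is \eqref{eq:I}.

\begin{proof}[Proof of Theorem~\ref{thm:clr}]
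Let $I(t)=\int_{(0,t]}r^{-1}\,dN(r)$. Theorem~\ref{thm:scaling}~(c) with $d=3$ gives $N(0)=0$ and, after an integration by parts,
\begin{equation}\label{eq:I}
tI(t)=N(t)+t\int_0^t\frac{N(r)}{r^2}\,dr\le(1+2C_3)N(t),\qquad0\le t\le\kappa .
\end{equation}

Let $\varphi_1,\dots,\varphi_M$ be a $\Q$-orthonormal basis of a subspace as in the definition of $n_-(V)$, and put $\varrho=\sum_i\varphi_i^2$. Then $M\le\sum_GV\varrho$. The vectors $\Delta^{1/2}\varphi_i$ are orthonormal in $\ell^2(G)$. So Bessel's inequality gives, for $t\le\kappa$,
\[
\sum_i\big(P_t\varphi_i(x)\big)^2\le\|\Delta^{-1/2}P_t\delta_x\|^2=I(t).
\]
Let $T(x)=(1+\eps)^2V(x)\le\kappa$. For $t\le T(x)$, the triangle inequality in $\R^M$ yields
\[
\sum_i\big((1-P_t)\varphi_i(x)\big)^2\ge\Big(\sqrt{\varrho(x)}-\sqrt{I(T(x))}\Big)_+^2\ge\frac{\varrho(x)}{1+\eps}-\frac{I(T(x))}\eps .
\]
We integrate over $0\le t\le T(x)$, sum over $x$ and use $\Q(\varphi)=\int_0^\infty\|(1-P_t)\varphi\|^2\,dt$. This gives
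\[
M\ge(1+\eps)\sum_GV\varrho-\frac1\eps\sum_GT\,I(T)\ge(1+\eps)M-\frac1\eps\sum_GT\,I(T),
\]
that is,
\begin{equation}\label{eq:rumin}
M\le\frac1{\eps^2}\sum_{x\in G}T(x)\,I(T(x)).
\end{equation}
The theorem now follows from \eqref{eq:I}.
\end{proof}

\end{document}
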